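\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Ah}{\hat A}
\newcommand{\At}{\tilde A}
\newcommand{\Mh}{\hat M}
\newcommand{\vh}{\hat v}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}

\begin{document}

\begin{center}
{\large\bf EXACT MEAN SQUARED ERRORS OF BENCHMARKED EMPIRICAL\\[2pt]
BAYES ESTIMATORS AND THEIR UNBIASED ESTIMATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
We study the mean squared error (MSE) of benchmarked empirical Bayes (EB) estimators in the Fay--Herriot model with $m$ areas and $n$ residual degrees of freedom. Steorts and Ghosh (2013) approximated this MSE with error $o(m^{-1})$, assuming normality, a positive variance component, and weights and leverages of order $m^{-1}$. We give an exact formula that needs no regularity conditions and covers the usual moment and likelihood estimators of the variance component. For the Prasad--Rao estimator we deduce an expansion valid for all weights, all designs, and all values of the variance component, zero included. Its error is $O(n^{-2})$ away from zero and $O(n^{-3/2})$ uniformly, and both orders are attained. We also obtain an expansion without normality. Under normality, we then construct an estimator of the MSE that is exactly unbiased for every $m$. It attains the Cram\'er--Rao bound to first order if the variance component is positive or no weight dominates. Finally, we show that no nonnegative estimator has bias $o(m^{-1/2})$ uniformly, and that the positive part of our estimator has the optimal rate.

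\vspace{9pt}
\noindent{\it Key words and phrases:}
Benchmarking, Empirical Bayes, Fay--Herriot, Mean Squared Error, Small Area, Unbiased Estimation
\end{quotation}

\section{Introduction}

Samples in small areas are often too small to give useful direct estimates, so statistical agencies rely on models that pool information across areas. When aggregated, the model-based estimates usually disagree with the direct estimate published for the larger region. Benchmarking adjusts them until the disagreement disappears. The adjusted figures are the ones released, so it is their mean squared error (MSE) that has to be understood and reported.

For the area-level model of Fay and Herriot (1979), benchmarked estimators were developed by Wang, Fuller and Qu (2008), Datta, Ghosh, Steorts and Maples (2011), and Bell, Datta and Ghosh (2013), among others. Kubokawa and Strawderman (2013) studied their dominance properties. The work closest to ours is that of Steorts and Ghosh (2013). They proved that the MSE of the benchmarked empirical Bayes (EB) estimator equals the approximation of Prasad and Rao (1990) plus one further term, up to $o(m^{-1})$, where $m$ is the number of areas. They also gave estimators of the MSE with bias $o(m^{-1})$. Kubokawa (2013) and Ghosh, Kubokawa and Kawakubo (2015) obtained second-order results for other constraints and models. Without benchmarking, the Prasad--Rao theory was extended to likelihood estimators by Datta and Lahiri (2000) and Das, Jiang and Rao (2004), and to nonnormal errors by Lahiri and Rao (1995) and Chen, Lahiri and Rao (2025). Second-order accuracy remains the standard; see the review by Rao and Rao (2026).

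The theorem of Steorts and Ghosh leaves several questions open. It excludes areas that carry a large share of the weight or have high leverage, and it gives no rate for the remainder. It also treats the variance component as fixed and positive, although in their application its estimate is zero and many bootstrap estimates of the MSE are negative. As for bias, exactly unbiased estimators of the MSE follow from the identity of Stein (1981); see Rivest and Belmonte (2000) and Datta, Kubokawa, Molina and Rao (2011). These contain the squared residual of the area itself, however, and are not consistent. We know of no earlier estimator for unequal sampling variances that is both exactly unbiased and consistent.

We address these questions with classical tools: the error contrasts of Patterson and Thompson (1971), the MSE decomposition of Kackar and Harville (1984) and Harville and Jeske (1992), and Stein's identity. Section 2 puts the estimators in canonical form. Section 3 gives the exact MSE, a uniform expansion with sharp remainder, and an expansion without normality. In Section 4 we construct an exactly unbiased, efficient estimator of the MSE. Section 5 determines how small the bias of a nonnegative estimator can be. Section 6 contains two examples that establish sharpness, and Section 7 concludes.

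\section{Benchmarked EB Estimators in Canonical Form}

The model is
\begin{equation}\label{model}
y_j=\theta_j+e_j,\qquad \theta_j=x_j^T\beta+u_j,\qquad j=1,\ldots,m,
\end{equation}
where the $u_j\sim N(0,A)$ and $e_j\sim N(0,D_j)$ are all independent. The $D_j>0$ are known, while $\beta$ and $A\ge0$ are unknown. The design matrix $X$ is $m\times p$ of rank $p<m$, and $n=m-p$. Write $P_X=X(X^TX)^{-1}X^T=(h_{jl})$, $D=\Diag(D_j)$, $V_j=A+D_j$, $V=\Diag(V_j)$, and
\[
P=P(A)=V^{-1}-V^{-1}X(X^TV^{-1}X)^{-1}X^TV^{-1}.
\]
Given an estimator $\Ah\geq 0$, the vector of EB estimators is $\hat\theta^{EB}=y-DP(\Ah)y$.

Fix an area $i$, and let $\iota$ be the $i$th unit vector. For a nonrandom $w\in\mathbb R^m$, the benchmarked EB estimator is
\begin{equation}\label{bench}
\hat\theta_i^{EBM}=\hat\theta_i^{EB}+w^T(y-\hat\theta^{EB})=y_i-c^TDP(\Ah)y,\qquad c=\iota-w.
\end{equation}
Its MSE is $M(A)=E(\hat\theta_i^{EBM}-\theta_i)^2$. When $w$ is a vector of normalized weights, (\ref{bench}) is the estimator of Steorts and Ghosh (2013), and $w=0$ gives the EB estimator. We allow any $w$, possibly depending on $i$. This covers any number of constraints $W^T\hat\theta=W^Ty$ imposed under a fixed quadratic loss with matrix $\Omega$, for which $w^T$ is the $i$th row of $\Omega^{-1}W(W^T\Omega^{-1}W)^{-1}W^T$. It also covers several such adjustments made in succession.

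Choose an $m\times n$ matrix $K$ with $K^TK=I$, $K^TX=0$ and $K^TDK=\Diag(\lambda_k)$. Each $\lambda_k$ lies between $\min D_j$ and $\max D_j$. The entries of $z=K^Ty$ are independent, with $z_k\sim N(0,v_k)$ and $v_k=A+\lambda_k$. Moreover
\begin{equation}\label{spec}
P(\alpha)=K\Diag\{(\alpha+\lambda_k)^{-1}\}K^T,\qquad\alpha\ge0,
\end{equation}
because $V^{1/2}PV^{1/2}$ and $V^{1/2}K(K^TVK)^{-1}K^TV^{1/2}$ are both the projection onto the orthogonal complement of the columns of $V^{-1/2}X$. Put
\[
a=K^TD\iota,\qquad d=K^TDw,\qquad b=a-d=K^TDc,\qquad \vh_k=\Ah+\lambda_k .
\]

Call $\Ah$ \emph{symmetric} if it is a function of $(z_1^2,\ldots,z_n^2)$. The Fay--Herriot moment estimator and the maximum likelihood, residual likelihood and adjusted likelihood estimators are symmetric. Indeed, they depend on the data only through the function $\alpha\mapsto y^TP(\alpha)y=\sum_kz_k^2/(\alpha+\lambda_k)$. The Prasad--Rao estimator, used by Steorts and Ghosh, is also symmetric:
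\begin{equation}\label{PR}
\Ah=\max(\At,0),\qquad \At=\frac1n\Big\{y^T(I-P_X)y-\sum_{j=1}^mD_j(1-h_{jj})\Big\}=\frac1n\sum_{k=1}^n(z_k^2-\lambda_k).
\end{equation}
Unless stated otherwise, $\Ah$ is given by (\ref{PR}), and $\At_-=\Ah-\At$.

With $B_i=D_i/V_i$ and $h_{ii}^V=x_i^T(X^TV^{-1}X)^{-1}x_i$, the four terms of Steorts and Ghosh are
\[
g_1=AB_i,\qquad g_2=B_i^2h_{ii}^V,\qquad g_3=D_i^2V_i^{-3}\Var(\At),\qquad g_4=w^TDPDw .
\]
Since $g_1+g_2=D_i-D_i^2P_{ii}$, the MSE for known $A$ is
\begin{equation}\label{M0}
M_0(A)=g_1+g_2+g_4=D_i-\sum_k\frac{a_k^2-d_k^2}{A+\lambda_k}.
\end{equation}

\section{Exact MSE and Its Second-Order Approximation}

Steorts and Ghosh (2013, Theorem 1) proved that $M(A)=g_1+g_2+g_3+g_4+o(m^{-1})$ for fixed $A>0$, under the conditions
\begin{itemize}
\item[(i)] $0<D_L\le D_j\le D_U<\infty$ for all $j$;
\item[(ii)] $\max_jh_{jj}=O(m^{-1})$;
\item[(iii)] $\max_j|w_j|=O(m^{-1})$.
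\end{itemize}
Condition (ii) forces $p$ to be bounded, and (iii) rules out large areas. Theorem \ref{exact} below uses none of these conditions, and Theorems \ref{unif} and \ref{nonnormal} use only (i).

Under (i), set
\[
\rho=\frac{D_U}{D_L},\qquad v=A+D_U,\qquad \Gamma=\frac{(1+\|w\|^2)D_U^2}{A+D_U},
\]
where $\|\cdot\|$ is the Euclidean norm. For nonnegative normalized weights, $\Gamma\le2D_U$. The letter $C$ denotes constants that depend only on $\rho$, and $C_q$ may also depend on $q$. Further, let
\[
\tau^2=\Var(\At)=\frac2{n^2}\sum_kv_k^2,\qquad t=\frac A\tau,\qquad \eta_k=\frac{2v_k}{n\tau},\qquad\gamma=\sum_k\eta_k^3 .
\]
Thus $t$ is the distance of $A$ from zero in standard errors, and $\gamma$ is the skewness of $\At$. Since $v/\rho\le v_k\le v$, the quantities $\tau/v$, $\eta_k$ and $\gamma$ are all of exact order $n^{-1/2}$, uniformly in $A\geq0$.

Define $E_kf=E(z_k^2f)/v_k$. Under $E_k$ the $z_j$ remain independent, and the only change is that $z_k^2/v_k\sim\chi_3^2$. Let $z^{j,s}$ denote $z$ with $z_j$ replaced by $sz_j$, and let $\|\cdot\|_q$ be the $L^q$ norm. We first state two lemmas, which are proved in Appendix A. The results that follow them are proved in Appendix B.

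\begin{lem}\label{mom}
Assume (i), and let $q\geq2$ be an integer. Under $E$ and under every $E_k$,
\begin{itemize}
\item[(a)] $\|\At-A\|_q\le C_qvn^{-1/2}$;
\item[(b)] $\|\{\Ah(z^{j,s})+D_L\}^{-1}\|_q\le C_q/v$ for all $j$ and $0\le s\le1$, provided $n\ge4q+2$.
\end{itemize}
\end{lem}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. For $-2\le l\le3$, put
\[
\psi_l(t)=\frac1{2\pi\ii}\int_{\operatorname{Re}s=2}e^{s^2/2-st}s^{-l-1}\,ds .
\]
Then $|\psi_l(t)|\le Ce^{-2t}$, $\psi_l'=-\psi_{l-1}$ and $\psi_{-1}=\phi$. Hence
\[
\psi_{-2}(t)=t\phi(t),\quad\psi_0(t)=\Phi(-t),\quad\psi_1(t)=\phi(t)-t\Phi(-t),\quad2\psi_2(t)=\Phi(-t)-t\psi_1(t),
\]
and $\psi_3(0)=\phi(0)/3$.

\begin{lem}\label{edge}
Assume (i), and let $L=\At_-/\tau$. Then $EL^2\le Ce^{-2t}$ and, for $l=1,2,3$,
\[
\Big|E_kL^l-l!\Big\{\psi_l(t)-\eta_k\psi_{l-1}(t)-\frac\gamma6\psi_{l-3}(t)\Big\}\Big|\le Cn^{-1}e^{-2t}.
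\]
\end{lem}

\begin{theorem}\label{exact}
Let $\Ah\geq0$ be any symmetric estimator. Put $r_k=(\Ah-A)/\vh_k$, $\mu_k=E_kr_k$ and $\nu_k=E_kr_k^2$. For all $X$, $D$, $w$ and $A\ge0$,
\begin{equation}\label{exactf}
M(A)=g_1+g_2+\sum_{k=1}^n\frac{E_k(d_k+b_kr_k)^2}{v_k}
=g_1+g_2+g_4+\sum_{k=1}^n\frac{2b_kd_k\mu_k+b_k^2\nu_k}{v_k}.
\end{equation}
If the same $w$, with $\sum_jw_j=1$, is used in every area, then
\begin{equation}\label{avg}
\sum_{i=1}^mw_i\big\{E(\hat\theta_i^{EBM}-\theta_i)^2-E(\hat\theta_i^{EB}-\theta_i)^2\big\}=g_4-\sum_{k=1}^n\frac{d_k^2\nu_k}{v_k}\le g_4 .
\end{equation}
\end{theorem}

The numbers $\mu_k$ and $\nu_k$ depend on neither the area nor the weights. For the estimator (\ref{PR}) they are one-dimensional integrals, since passing from $E$ to $E_k$ adds an independent $v_k\chi_2^2/n$ to $\At$. Expanding them gives the next result.

\begin{theorem}\label{unif}
Assume (i) and $n\ge18$, and let $\omega(t)=\Phi(t)-t\psi_1(t)$. For all $X$, $w$ and $A\ge0$,
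\begin{align}\label{uniff}
M(A)={}&g_1+g_2+g_4+\omega(t)\,\tau^2(c-2w)^TDP^3Dc+\frac4n\Phi(t)\,w^TDPDc\notag\\
&+2\tau\Big\{\psi_1(t)-\frac\gamma6t\phi(t)\Big\}w^TDP^2Dc+R,
\end{align}
where
\[
|R|\le C\,\Gamma\,(n^{-2}+n^{-3/2}e^{-t}).
\]
\end{theorem}

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{unif},
\[
\big|M(A)-\{g_1+g_2+\omega(t)g_3+g_4\}\big|\le C\,\Gamma\,(n^{-1}+n^{-1/2}e^{-t})\,(n^{-1}+h_{ii}+|w_i|+\|w\|^2).
\]
\end{cor}

\begin{rem}
For fixed $A>0$, $t$ is of order $n^{1/2}$. Then $\omega(t)$ and $\Phi(t)$ may be replaced by one, and the term containing $P^2$ may be dropped, with an error exponentially small in $n$. Under (i)--(iii), Corollary \ref{cor} therefore improves the remainder of Steorts and Ghosh from $o(m^{-1})$ to $O(m^{-2})$. It also shows that their formula holds with error $o(n^{-1})$ under (i) as soon as $h_{ii}\to0$ and $\|w\|\to0$. Their formula does not hold uniformly in $A$, because $\omega(0)=1/2$. Section 6 shows that both terms in the bound on $R$ are needed, and that $\|w\|\to0$ cannot be dropped from the simpler formula.
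\end{rem}

For fixed $A>0$, normality can be removed as well. Let $\kappa_l(\cdot)$ denote the $l$th cumulant, let $f_l=P^lDc$ have entries $f_{lj}$, and put $s_l=n^{-1}\sum_j(1-h_{jj})\kappa_3(y_j)f_{lj}$.

\begin{theorem}\label{nonnormal}
In (\ref{model}), suppose only that the $u_j$ and $e_j$ are all independent, with mean zero, variances $A$ and $D_j$, and uniformly bounded eighth moments. Fix $A>0$, assume (i), and let $\|w\|$ be bounded. Then, uniformly in $X$ and $w$,
\begin{align*}
M(A)={}&g_1+g_2+g_4+\Var(\At)(c-2w)^TDP^3Dc+\frac4nw^TDPDc+2s_2^2+4s_1s_3\\
&+\frac2n\Big\{(1-h_{ii})\kappa_4(e_i)f_{2i}-\sum_{j=1}^m(1-h_{jj})\kappa_4(y_j)f_{1j}f_{2j}\Big\}+O(n^{-3/2}).
\end{align*}
In particular, benchmarking increases the MSE by $g_4+O(n^{-1}\|w\|+n^{-3/2})$, whatever the distributions.
\end{theorem}

When $w=0$ and (ii) holds, this reduces to the expansion of Chen, Lahiri and Rao (2025) for the estimator (\ref{PR}).

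\section{Exactly Unbiased Estimator of the MSE}

We return to the normal model. Stein's identity says that $E\{z_kf(z)\}=v_kE\{\partial f/\partial z_k\}$ whenever $f$ is locally absolutely continuous in $z_k$ and the derivative is integrable. We use it in two directions. Differentiation removes the unstable factor $z_k^2$ from the usual unbiased risk estimator, at the price of an unknown factor $A$. Integration, spread over all $n$ coordinates, then removes that factor.

\begin{lem}\label{anti}
For a measurable function $H$ of polynomial growth, let
\[
T_jH(z)=z_j^2\int_0^1H(z^{j,s})\,ds-\lambda_jH(z).
\]
Then $E(T_jH)=A\,E(H)$ for all $A\geq0$.
\end{lem}

\begin{proof}
The function $f(z)=z_j\int_0^1H(z^{j,s})\,ds$ is the integral of $H$ over its $j$th argument from $0$ to $z_j$. Stein's identity gives $E(z_jf)=(A+\lambda_j)E(H)$.
\end{proof}

Let $\pi_j(\alpha)=(\alpha+\lambda_j)^{-2}/\sum_k(\alpha+\lambda_k)^{-2}$. With $M_0$ as in (\ref{M0}), define
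\begin{align*}
F_{lk}&=\frac{\partial}{\partial z_k}\Big(\frac{z_k}{\vh_k^{\,l}}\Big)=\frac1{\vh_k^{\,l}}-\frac{2l\,z_k^2}{n\,\vh_k^{\,l+1}}1\{\At>0\},\qquad l=1,2,\\
H_j&=\frac1n\sum_kb_k^2F_{2k}+\Big\{\pi_j(\Ah)-\frac1n\Big\}M_0'(\Ah).
\end{align*}
The proposed estimator is
\begin{equation}\label{Mhat}
\Mh=D_i-2\sum_ka_kb_kF_{1k}+\sum_k\lambda_kb_k^2F_{2k}+\sum_jT_jH_j .
\end{equation}
The second part of $H_j$ sums to zero over $j$ and serves only to reduce the variance. The Fisher information about $A$ in $z$ is $I(A)=\frac12\sum_kv_k^{-2}$. By the Cram\'er--Rao inequality, every unbiased estimator of $M(\cdot)$ that is invariant under $y\mapsto y+X\beta$ has variance at least $M'(A)^2/I(A)$. At $A=0$ the derivative is taken from the right.

\begin{theorem}\label{unb}
(a) For all $n\geq1$, $X$, $D$, $w$ and $A\ge0$, we have $E\Mh=M(A)$.

(b) Assume (i). For each integer $q\geq2$ there is a constant $n_q$ such that $\|\Mh-M(A)\|_q\le C_q\Gamma n^{-1/2}$ for all $n\ge n_q$ and $A\geq0$. For $n\geq n_2$ and all $A\ge0$,
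\begin{equation}\label{CR}
0\le\Var(\Mh)-\frac{M'(A)^2}{I(A)}\le C\,\Gamma^2\big(n^{-2}+n^{-1}\|w\|^2e^{-2t}\big).
\end{equation}
\end{theorem}

\begin{proof}
(a) By (\ref{bench}) and (\ref{spec}), $\hat\theta_i^{EBM}-\theta_i=e_i-\sum_kb_kz_k/\vh_k$. Also $E(e_i\mid z)=\sum_ka_kz_k/v_k$. Changing the sign of one $z_k$ alters neither $\Ah$ nor the law of $z$, so products with distinct indices have mean zero. Stein's identity gives $E(z_k^2/\vh_k^{\,l})=v_kEF_{lk}$. Hence
\begin{align*}
M(A)&=D_i-2\sum_k\frac{a_kb_k}{v_k}E\frac{z_k^2}{\vh_k}+\sum_kb_k^2E\frac{z_k^2}{\vh_k^2}\\
&=D_i-2\sum_ka_kb_kEF_{1k}+\sum_k(\lambda_k+A)b_k^2EF_{2k}.
\end{align*}
Since $\sum_jH_j=\sum_kb_k^2F_{2k}$, Lemma \ref{anti} shows that this is $E\Mh$.

(b) Write $\OO(x)$ for a random variable whose $L^q$ norm is at most $C_qx$, for every $q$ and all $n$ large enough in terms of $q$, uniformly in $j$, $k$ and $s$. Such bounds can be added and multiplied, by the inequalities of Minkowski and H\"older. We have $z_j^2=\OO(v)$ and $0\le\Ah-\Ah(z^{j,s})\le z_j^2/n$. By Lemma \ref{mom}, $\Ah-A$ and $\At_-$ are $\OO(vn^{-1/2})$. The same lemma gives $(\alpha+D_L)^{-1}=\OO(1/v)$ for any random $\alpha$ in the smallest interval containing $A$, $\Ah$ and $\Ah(z^{j,s})$. This controls the intermediate points in the Taylor expansions below.

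Let $G(\alpha)=\sum_kb_k^2(\alpha+\lambda_k)^{-2}$. Since $\|a\|^2+\|b\|^2+\|d\|^2\le C\Gamma v$, for $l=0,1,2$ and $\alpha\geq0$ we have
\begin{equation}\label{der}
|G^{(l)}(\alpha)|+|M_0^{(l+1)}(\alpha)|\le\frac{C\Gamma v}{(\alpha+D_L)^{l+2}},\qquad|\pi_j^{(l)}(\alpha)|\le\frac C{n(\alpha+D_L)^l}.
\end{equation}
Now $F_{lk}=\vh_k^{-l}+\OO(v^{-l}n^{-1})$, both at $z$ and at $z^{j,s}$. Using $2a_kb_k-b_k^2=a_k^2-d_k^2$ and $\lambda_k=\vh_k-\Ah$, the first three terms of (\ref{Mhat}) add up to
\[
M_0(\Ah)-\Ah G(\Ah)+\OO(\Gamma/n).
\]
By (\ref{der}) and the mean value theorem, for $0\le s\le1$,
\[
H_j(z^{j,s})=n^{-1}G(\Ah)+\{\pi_j(\Ah)-n^{-1}\}M_0'(\Ah)+\OO(\Gamma v^{-1}n^{-2}),
\]
where $\Ah=\Ah(z)$. Therefore $\sum_jT_jH_j=\At G(\Ah)+M_0'(\Ah)\Delta(\Ah)+\OO(\Gamma/n)$, with
\[
\Delta(\alpha)=\sum_j\{\pi_j(\alpha)-n^{-1}\}(z_j^2-\lambda_j)=\sum_j\{\pi_j(\alpha)-n^{-1}\}(z_j^2-v_j).
\]
Combining the two parts,
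\[
\Mh=M_0(\Ah)-\At_-G(\Ah)+M_0'(\Ah)\Delta(\Ah)+\OO(\Gamma/n).
\]

Both $\Delta(A)$ and $\Delta'(A)$ are sums of independent centered variables. By (\ref{MZ}), they are $\OO(vn^{-1/2})$ and $\OO(n^{-1/2})$, respectively. Also $|\Delta''(\alpha)|\le C(\alpha+D_L)^{-2}n^{-1}\sum_j|z_j^2-v_j|$. Thus $\Delta(\Ah)=\Delta(A)+\OO(v/n)$. Expanding the other functions about $A$ with (\ref{der}) gives
\[
\Mh=M_0(A)+M_0'(A)\{\Ah-A+\Delta(A)\}-\At_-G(A)+\OO(\Gamma/n).
\]
Let $U=\frac12\sum_j(z_j^2-v_j)/v_j^2$ be the score. Then $\Ah-A+\Delta(A)=U/I(A)+\At_-$. Moreover, $M_0'(A)-G(A)=2\sum_kb_kd_k/v_k^2=2w^TDP^2Dc$. Hence
\begin{equation}\label{rep}
\Mh=M_0(A)+\frac{M_0'(A)}{I(A)}\,U+2\At_-\,w^TDP^2Dc+\OO(\Gamma/n).
\end{equation}
It follows that $\Mh-M_0(A)=\OO(\Gamma n^{-1/2})$. Together with (a), this proves the moment bound.

Differentiating (a) under the integral sign gives $\Cov(\Mh,U)=M'(A)$. The middle expression in (\ref{CR}) is therefore $\min_x\Var(\Mh-xU)$. Take $x=M_0'(A)/I(A)$ and use (\ref{rep}). The upper bound follows from $|w^TDP^2Dc|\le C\|w\|\Gamma/v$ and from $E\At_-^2\le C\tau^2e^{-2t}$, which is part of Lemma \ref{edge}.
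\end{proof}

\begin{rem}
For bounded $\|w\|$, the excess variance in (\ref{CR}) is $O(n^{-2})$ at every fixed $A>0$. Under (iii) it is $O(n^{-2})$ uniformly in $A\ge0$. For comparison, Steorts and Ghosh evaluate $g_1+g_2+2g_3+g_4$ at $\Ah$. For fixed $A>0$, the leading random term of their estimator is $M_0'(A)(\At-A)$. Its variance exceeds that of the leading term in (\ref{rep}) by the factor
\[
\tau^2I(A)=\Big(n^{-1}\sum_kv_k^2\Big)\Big(n^{-1}\sum_kv_k^{-2}\Big)\ge1 .
\]
This factor is about $4.5$ when half of the $v_k$ are four times as large as the rest.
\end{rem}

\section{Nonnegative Estimators of the MSE}

The estimator $\Mh$ can be negative. Nonnegative estimators with bias $o(m^{-1})$ at each fixed $A>0$ are well known; see Lahiri, Maiti, Katzoff and Parsons (2007), Hirose and Lahiri (2018), and the plug-in estimator just mentioned. We show that no nonnegative estimator of $M(A)$ has this property uniformly in $A$. The conflict between nonnegativity and exact unbiasedness for variance components goes back to LaMotte (1973), and the argument below is in the spirit of Brown and Low (1996).

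\begin{theorem}\label{nonneg}
(a) Assume (i), and let $\Mh_+=\max(\Mh,0)$. For $n\ge n_2$ and all $A\ge0$,
\[
0\le E\Mh_+-M(A)\le C\Gamma n^{-1/2}.
\]
For fixed $A>0$ and bounded $\|w\|$, this bias is $O(n^{-q})$ for every $q$.

(b) Assume (i)--(iii), and fix $\beta$. Every sequence of nonnegative estimators $S_m(y)$ satisfies
\[
\liminf_{m\to\infty}\ m^{1/2}\sup_{0\le A\le4D_Lm^{-1/2}}|E_AS_m-M(A)|\ge\frac{D_L}{30}.
\]
\end{theorem}

\begin{proof}
(a) The bias is $E\max(-\Mh,0)$. For every $q\geq1$,
\[
\max(-\Mh,0)\le|\Mh-M(A)|^q/M(A)^{q-1}.
\]
Apply Theorem \ref{unb}(b), first with $q=1$, bounding the $L^1$ norm by the $L^2$ norm, and then with $q$ large. For the second claim, note that $M(A)\ge g_1\geq AD_L/(A+D_L)$ by (\ref{exactf}).

(b) Let $m\ge4$, $A_1=D_Lm^{-1/2}$ and $A_2=2A_1/(1-A_1/D_L)\le4A_1$. Then $A_2(D_j-A_1)\ge2A_1D_j$ for all $j$, which is equivalent to
\[
\frac2{A_1+D_j}\ge\frac1{D_j}+\frac1{A_2+D_j}.
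\]
The densities $\varphi_A$ of $y$ therefore satisfy $\varphi_{A_1}^2\le\Lambda\,\varphi_0\,\varphi_{A_2}$ at every point, where
\[
\log\Lambda=\sum_j\Big\{\frac12\log\Big(1+\frac{A_2}{D_j}\Big)-\log\Big(1+\frac{A_1}{D_j}\Big)\Big\}
\le\sum_j\Big\{\frac{A_2/2-A_1}{D_j}+\frac{A_1^2}{2D_j^2}\Big\}\le\frac52 .
\]
The last step uses $A_2/2-A_1\le2A_1^2/D_L$. Since $S_m\ge0$, the Cauchy--Schwarz inequality yields
\[
(E_{A_1}S_m)^2\le e^{5/2}\,(E_0S_m)\,(E_{A_2}S_m).
\]
By Corollary \ref{cor}, $M(A)=A+O(m^{-1})$ uniformly on $[0,4A_1]$. Suppose that the bias were at most $A_1/30$ on this interval along a subsequence. Dividing by $A_1^2$ and passing to the limit would give $(29/30)^2\le e^{5/2}(1/30)(61/30)$. This is false, since the left side exceeds $0.93$ and the right side is less than $0.83$.
\end{proof}

Thus $m^{-1/2}$ is the best uniform rate for the bias of a nonnegative estimator. The estimator $\Mh_+$ attains it while being unbiased to all orders at each $A>0$.

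\section{Two Examples}

In both examples $D_j=D_0$ for all $j$, $X$ is a column of ones, and the $w_j\geq0$ sum to one. Then $n=m-1$, $v_k=v=A+D_0$, and $g_3=2D_0^2/(nv)$. Since $c$ is orthogonal to $X$, we have $\|b\|^2=D_0^2\|c\|^2$, where $\|c\|^2=1-2w_i+\|w\|^2$.

First let $A>0$ be fixed. Under $E_k$ we have $\At+D_0\sim v\chi^2_{n+2}/n$. The event $\At<0$ has exponentially small probability, and the fourth moment of $n/\chi^2_{n+2}$ is bounded for large $n$. Up to exponentially small terms, therefore,
\[
\mu_k=E\Big(1-\frac n{\chi^2_{n+2}}\Big)=0,\qquad\nu_k=E\Big(1-\frac n{\chi^2_{n+2}}\Big)^2=\frac2{n-2}.
\]
To the same accuracy, Theorem \ref{exact} gives
\[
R=\frac{4D_0^2\|c\|^2}{v\,n(n-2)},\qquad
M(A)-(g_1+g_2+g_3+g_4)=\frac{2D_0^2}v\Big\{\frac{1-2w_i+\|w\|^2}{n-2}-\frac1n\Big\}.
\]
With equal weights both expressions are of exact order $m^{-2}$, so this rate cannot be improved even under (i)--(iii). Taking the area with the smallest weight shows that, in this design, the formula of Steorts and Ghosh is accurate to $o(m^{-1})$ in all areas if and only if $\|w\|\to0$. Suppose, for instance, that one area has weight $1/2$ and the others share the rest equally. Then $g_3$ must be replaced by $g_3/4$ in the large area and by $5g_3/4$ elsewhere.

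Next let $A=0$. Then $\tau/v=\eta_k=\eta=(2/n)^{1/2}$ and $\gamma=2\eta$. With $Y=\Ah/\tau$, Lemma \ref{edge} and (\ref{Ypow}) give
\[
E_kY^2=\tfrac12+\tfrac83\phi(0)\eta+O(n^{-1}),\qquad E_kY^3=2\phi(0)+O(n^{-1/2}).
\]
By (\ref{munu}), $\nu_k=n^{-1}-\frac43\phi(0)\eta^3+O(n^{-2})$. With equal weights $d=0$, and so
\[
R=-\tfrac43\phi(0)D_0(2/n)^{3/2}+O(n^{-2}).
\]
The uniform rate $n^{-3/2}$ is thus also sharp. With general weights, the term of (\ref{uniff}) containing $P^2$ equals $2\phi(0)D_0(2/n)^{1/2}(w_i-\|w\|^2)$. In the presence of a large area, this is of order $m^{-1/2}$ and exceeds every second-order correction.

\section{Summary and Conclusion}

We have found the MSE of the benchmarked EB estimator exactly, for arbitrary weights and designs and for all the usual estimators of the variance component. For the Prasad--Rao estimator, we have expanded it over the whole parameter space with a remainder of optimal order. The MSE can be estimated with no bias at all. If nonnegativity is required, a bias of order $m^{-1/2}$ near $A=0$ is unavoidable, and $\Mh_+$ attains that order.

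Some limitations remain. For likelihood estimators of $A$, Theorem \ref{exact} reduces the problem to $\mu_k$ and $\nu_k$, but we have not expanded these. We do not claim that the remainder in Theorem \ref{nonnormal} is sharp. When large weights and $A=O(n^{-1/2})$ occur together, Theorem \ref{unb} gives root-$n$ consistency but not efficiency. Nonlinear benchmarks, such as ratio adjustments and variance constraints, are not covered, and we have not examined $\Mh$ numerically for small $m$.

\appendix
\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use two inequalities of Whittle (1960). For independent centered variables $\xi_j$, a nonrandom matrix $Q$ with Frobenius norm $\|Q\|_F$, and $q\ge2$,
\begin{equation}\label{MZ}
\Big\|\sum_j\xi_j\Big\|_q\le C_q\Big(\sum_j\|\xi_j\|_q^2\Big)^{1/2},\qquad
\|\xi^TQ\xi-E\xi^TQ\xi\|_q\le C_q\|Q\|_F\max_j\|\xi_j\|_{2q}^2 .
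\end{equation}

\begin{proof}[Proof of Lemma \ref{mom}]
We have $\At-A=n^{-1}\sum_j(z_j^2-v_j)$. The summands are independent, with $L^q$ norms at most $C_qv$. They are centered, except that the $k$th has mean $2v_k$ under $E_k$. So (a) follows from (\ref{MZ}). For (b), let $\bar\lambda=n^{-1}\sum_k\lambda_k$. Then
\[
\rho\{\Ah(z^{j,s})+D_L\}\ge\At(z^{j,s})+\bar\lambda\ge n^{-1}\sum_{l\ne j}z_l^2 .
\]
Under $E$ or $E_k$, the right side is stochastically at least $(v/\rho)\chi^2_{n-1}/n$. Finally, $E(n/\chi^2_{n-1})^q=\prod_{l=1}^qn/(n-1-2l)\le2^q$ when $n\ge4q+2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{edge}]
Let $Z=(\At-A)/\tau=\frac12\sum_j\eta_j(z_j^2/v_j-1)$, so that $L=(-t-Z)_+$ and $\sum_j\eta_j^2=2$. For $\operatorname{Re}s>0$,
\[
Ee^{-sZ}=\prod_je^{\eta_js/2}(1+\eta_js)^{-1/2},\qquad\mathcal L(s):=E_ke^{-sZ}=(1+\eta_ks)^{-1}Ee^{-sZ}.
\]
Since $\log(1+x)\ge x-x^2/2$ for $x\geq0$, we get $\mathcal L(2)\le Ee^{-2Z}\le e^2$. As $x_+^2\le e^{2x}$, the first claim follows.

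For $l\ge1$ we have $x_+^l=l!\,(2\pi\ii)^{-1}\int_{\operatorname{Re}s=2}e^{sx}s^{-l-1}ds$. By Fubini's theorem,
\[
E_kL^l=\frac{l!}{2\pi\ii}\int_{\operatorname{Re}s=2}e^{-st}\mathcal L(s)s^{-l-1}ds .
\]
The stated approximation is obtained by replacing $\mathcal L(s)$ with $\mathcal L_0(s)=e^{s^2/2}(1-\eta_ks-\gamma s^3/6)$. Write $s=2+\ii x$. Since $|e^{-st}|=e^{-2t}$, it suffices to show that $\int|\mathcal L-\mathcal L_0|\,|s|^{-2}dx\le C/n$.

Taylor's formula for the logarithm in the right half-plane gives
\[
\log\mathcal L(s)=s^2/2-\eta_ks-\gamma s^3/6+O(|s|^4/n).
\]
For $|x|\le n^{1/6}$, the terms after $s^2/2$ are $O(|s|^3n^{-1/2})$, and hence bounded. In this range, therefore, $|\mathcal L-\mathcal L_0|\le Cn^{-1}|s|^6e^{-x^2/2}$. For $|x|>n^{1/6}$,
\[
|\mathcal L(s)|\le\mathcal L(2)\prod_j\Big\{1+\frac{\eta_j^2x^2}{(1+2\eta_j)^2}\Big\}^{-1/4}\le e^2(1+C^{-1}n^{-2/3})^{-n/4}\le\frac Cn ,
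\]
and $|\mathcal L_0(s)|\le C/n$ as well. Integrating these bounds completes the proof.
\end{proof}

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

\begin{proof}[Proof of Theorem \ref{exact}]
Since $\Cov(z,e_i)=a$, we can write $e_i=\zeta+\sum_ka_kz_k/v_k$. Here $\zeta$ is centered and independent of $z$, with variance $D_i-\sum_ka_k^2/v_k=g_1+g_2$. Because $v_k/\vh_k=1-r_k$, equations (\ref{bench}) and (\ref{spec}) give
\[
\hat\theta_i^{EBM}-\theta_i=e_i-\sum_k\frac{b_kz_k}{\vh_k}=\zeta+\sum_k\frac{z_k}{v_k}(d_k+b_kr_k).
\]
Each $r_k$ lies in $[-A/\lambda_k,1]$ and is even in every coordinate of $z$. All cross products thus have mean zero, and the $k$th square has mean $v_k^{-1}E_k(d_k+b_kr_k)^2$. Since $g_4=\sum_kd_k^2/v_k$, this proves (\ref{exactf}).

Subtracting the case $w=0$, the increase in area $i$ is
\[
\sum_kv_k^{-1}E_k\{d_k^2(1-r_k)^2+2a_kd_kr_k(1-r_k)\}.
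\]
Only $a$ depends on $i$, and its $w$-weighted sum over the areas is $d$. As $(1-r)^2+2r(1-r)=1-r^2$, we obtain (\ref{avg}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
All implied constants depend only on $\rho$. Let $Z$ and $L$ be as above, and put $\epsilon=\tau/v_k$ and $Y=(\Ah-A)/\tau=\max(Z,-t)$. With $x=\epsilon Y$ we have $r_k=x/(1+x)$ and $(1+x)^{-1}=v_k/\vh_k$. Then
\[
r_k=x-x^2+x^3-\frac{x^4}{1+x},\qquad r_k^2=x^2-2x^3+\frac{2x^4}{1+x}+\frac{x^4}{(1+x)^2}.
\]
Since $|Y|\le|Z|$, Lemma \ref{mom} gives $E_kx^8=O(n^{-4})$ and $E_k(1+x)^{-4}=O(1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{munu}
\begin{aligned}
\mu_k&=\epsilon E_kY-\epsilon^2E_kY^2+\epsilon^3E_kY^3+O(n^{-2}),\\
\nu_k&=\epsilon^2E_kY^2-2\epsilon^3E_kY^3+O(n^{-2}).
\end{aligned}
\end{equation}
When $L>0$ we have $Y=-t$ and $Z=-t-L$. Therefore
\begin{equation}\label{Ypow}
Y=Z+L,\qquad Y^2=Z^2-2tL-L^2,\qquad Y^3=Z^3+3t^2L+3tL^2+L^3 .
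\end{equation}
Under $E_k$, the first three cumulants of $Z$ are $\eta_k$, $1+\eta_k^2$ and $\gamma+2\eta_k^3$. So $E_kZ^2=1+O(n^{-1})$ and $E_kZ^3=O(n^{-1/2})$. Lemma \ref{edge} now yields
\begin{align*}
E_kY&=\psi_1(t)-\gamma t\phi(t)/6+\eta_k\Phi(t)+O(n^{-1}e^{-t}),\\
E_kY^2&=1-2t\psi_1(t)-2\psi_2(t)+O(n^{-1}+n^{-1/2}e^{-t}),\\
E_kY^3&=O(n^{-1/2}+e^{-t}).
\end{align*}
Note that $1-2t\psi_1-2\psi_2=\omega$ and $\epsilon\eta_k=2/n$. With errors $O(n^{-2}+n^{-3/2}e^{-t})$, we obtain
\[
\mu_k\approx\frac\tau{v_k}\Big\{\psi_1(t)-\frac\gamma6t\phi(t)\Big\}+\frac2n\Phi(t)-\frac{\tau^2}{v_k^2}\omega(t),\qquad\nu_k\approx\frac{\tau^2}{v_k^2}\omega(t).
\]
Substitute these into (\ref{exactf}). By (\ref{spec}), $\sum_kb_kd_kv_k^{-l}=w^TDP^lDc$ and $\sum_kb_k^2v_k^{-3}=c^TDP^3Dc$. The bound on $R$ follows from $\sum_k(b_k^2+d_k^2)/v_k\le C\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
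Write $P=V^{-1}-J$, where $J=V^{-1/2}\Pi V^{-1/2}$ and $\Pi$ is the projection onto the columns of $V^{-1/2}X$. Since $\Pi_{ii}=h_{ii}^V/V_i\le\rho h_{ii}$, we have $\iota^TJ\iota\le Ch_{ii}/v$ and $\|J\iota\|\le Ch_{ii}^{1/2}/v$. Iterating $P\iota=V_i^{-1}\iota-J\iota$ gives, for $l\le3$,
\[
\|P^l\iota-V_i^{-l}\iota\|\le Ch_{ii}^{1/2}v^{-l}.
\]
Combining this with $\iota^TP^l\iota=V_i^{-1}\iota^TP^{l-1}\iota-(J\iota)^TP^{l-1}\iota$ gives, by induction, $|\iota^TP^l\iota-V_i^{-l}|\le Ch_{ii}v^{-l}$. Put $\chi=h_{ii}+|w_i|+\|w\|^2$. Using $2h_{ii}^{1/2}\|w\|\le\chi$, we find
\[
|w^TDP^lDc|\le CD_U^2v^{-l}\chi,\qquad|c^TDP^3Dc-D_i^2V_i^{-3}|\le CD_U^2v^{-3}\chi .
\]
Insert these bounds in (\ref{uniff}), and use $\psi_1(t)+t\phi(t)\le Ce^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonnormal}]
Here constants may depend on $A$, $D_L$, $D_U$ and the bounds on $\|w\|$ and on the moments. Let $\xi$ be the vector of the $2m$ standardized variables $u_j$ and $e_j$. Put $\varepsilon=u+e$ and $N=I-P_X$. Then
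\[
\delta:=\At-A=n^{-1}\{\varepsilon^TN\varepsilon-\tr(NV)\}=\xi^TQ\xi-\tr Q,
\]
where $Q$ is symmetric, has rank at most $n$, and has operator norm $\|Q\|\le C/n$. Hence $\|Q\|_F\le Cn^{-1/2}$, and $\|\delta\|_4\le Cn^{-1/2}$ by (\ref{MZ}).

Let $\ell(\alpha)=e_i-c^TDP(\alpha)\varepsilon$ and $\mathcal S(\alpha)=\ell(\alpha)^2$, so that $M(A)=E\mathcal S(\Ah)$. By (\ref{spec}) and (\ref{MZ}), $\|\ell^{(l)}(\alpha)\|_8\le C(\alpha+D_L)^{-l-1}$ for $1\le l\le4$. Integrating from $\alpha$ to infinity shows that $\sup_{\alpha\geq0}|\ell^{(l)}(\alpha)|$ is bounded in $L^8$ for $0\le l\le3$. Thus $\sup_{\alpha\geq0}|\mathcal S^{(l)}(\alpha)|$ is bounded in $L^4$ for these $l$.

Truncation occurs only when $|\delta|>A$. Therefore $|\Ah-A-\delta|\le|\delta|^3/A^2$ and $|(\Ah-A)^2-\delta^2|\le|\delta|^3/A$, and also $|\Ah-A|\le|\delta|$. Taylor's formula and H\"older's inequality give
\begin{equation}\label{taylor}
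M(A)=E\ell^2+2E(\delta\ell\ell')+E\{\delta^2(\ell'^2+\ell\ell'')\}+O(n^{-3/2}),
\end{equation}
where $\ell=e_i-f_1^T\varepsilon$, $\ell'=f_2^T\varepsilon$ and $\ell''=-2f_3^T\varepsilon$ are evaluated at $A$.

We have $\Cov(\varepsilon,\ell)=D\iota-Vf_1$, $PVP=P$ and $NVP^2=P$. It follows that
\[
E\ell^2=M_0(A),\qquad E(\ell'^2+\ell\ell'')=(c-2w)^TDP^3Dc .
\]
Expressing third and fourth moments through cumulants, we also obtain
\[
E(\delta\ell)=-s_1+O(n^{-1}),\qquad E(\delta\ell')=s_2,\qquad E(\delta\ell'')=-2s_3,
\]
\[
E(\delta\ell\ell')=\frac2nw^TDPDc+\frac1n\Big\{N_{ii}\kappa_4(e_i)f_{2i}-\sum_jN_{jj}\kappa_4(y_j)f_{1j}f_{2j}\Big\}.
\]
Here $|s_l|\le Cn^{-1/2}\|c\|$, because $\sum_jN_{jj}^2\le n$.

It remains to treat the terms with $\delta^2$. For linear forms $\ell_1=\mathsf a^T\xi$ and $\ell_2=\mathsf b^T\xi$ with $\|\mathsf a\|+\|\mathsf b\|\le C$,
\begin{equation}\label{cum}
E(\delta^2\ell_1\ell_2)=E(\delta^2)E(\ell_1\ell_2)+2E(\delta\ell_1)E(\delta\ell_2)+\operatorname{cum}(\delta,\delta,\ell_1,\ell_2).
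\end{equation}
We claim that the last term is $O(n^{-3/2})$. By the formula of Leonov and Shiryaev (1959), it is a sum over those partitions of the six indices of $Q,Q,\mathsf a,\mathsf b$ that connect all four factors. Each block contributes one summation index, weighted by a bounded cumulant of the corresponding $\xi_j$. Blocks of size one contribute zero. There are four cases.
\begin{itemize}
\item With one block, the sum is at most $C\sum_jQ_{jj}^2|\mathsf a_j\mathsf b_j|=O(n^{-2})$.
\item With three blocks, the sum is $\mathsf a^TQ^2\mathsf b=O(n^{-2})$.
\item With two blocks joined by both copies of $Q$, the sum is at most a constant times $\sum_{j,k}Q_{jk}^2(\mathsf a_j^2+\mathsf b_j^2)=O(n^{-2})$, since $\sum_kQ_{jk}^2\le\|Q\|^2$.
\item With two blocks joined by one copy of $Q$, one block contains a diagonal entry $Q_{kk}$ and the other contains $\mathsf a_j$ or $\mathsf b_j$. The sum has the form $\mathsf x^TQ\mathsf y$ with $\|\mathsf x\|\le C$ and $|\mathsf y_k|\le C|Q_{kk}|$. It is at most $C\|Q\|\|Q\|_F=O(n^{-3/2})$.
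\end{itemize}
This proves the claim, and substituting (\ref{cum}) into (\ref{taylor}) gives the expansion. Each explicit term after $g_4$ is a sum of linear and bilinear forms in $c=\iota-w$ and $w$, with norms $O(n^{-1})$. Comparing with $w=0$ gives the last assertion.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bell, W. R., Datta, G. S. and Ghosh, M. (2013). Benchmarking small area estimators. {\it Biometrika} {\bf 100}, 189--202.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. {\it Ann. Statist.} {\bf 24}, 2524--2535.

Chen, S., Lahiri, P. and Rao, J. N. K. (2025). Mean squared prediction error estimators of the empirical best linear unbiased predictor of a small area mean under a semi-parametric Fay--Herriot model. {\it Survey Methodology} {\bf 51}(1). arXiv:2409.16409.

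Das, K., Jiang, J. and Rao, J. N. K. (2004). Mean squared error of empirical predictor. {\it Ann. Statist.} {\bf 32}, 818--840.

Datta, G. S., Ghosh, M., Steorts, R. and Maples, J. (2011). Bayesian benchmarking with applications to small area estimation. {\it TEST} {\bf 20}, 574--588.

Datta, G. S., Kubokawa, T., Molina, I. and Rao, J. N. K. (2011). Estimation of mean squared error of model-based small area estimators. {\it TEST} {\bf 20}, 367--388.

Datta, G. S. and Lahiri, P. (2000). A unified measure of uncertainty of estimated best linear unbiased predictors in small area estimation problems. {\it Statist. Sinica} {\bf 10}, 613--627.

Fay, R. E. and Herriot, R. A. (1979). Estimates of income for small places: an application of James--Stein procedures to census data. {\it J. Amer. Statist. Assoc.} {\bf 74}, 269--277.

Ghosh, M., Kubokawa, T. and Kawakubo, Y. (2015). Benchmarked empirical Bayes methods in multiplicative area-level models with risk evaluation. {\it Biometrika} {\bf 102}, 647--659.

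Harville, D. A. and Jeske, D. R. (1992). Mean squared error of estimation or prediction under a general linear model. {\it J. Amer. Statist. Assoc.} {\bf 87}, 724--731.

Hirose, M. Y. and Lahiri, P. (2018). Estimating variance of random effects to solve multiple problems simultaneously. {\it Ann. Statist.} {\bf 46}, 1721--1741.

Kackar, R. N. and Harville, D. A. (1984). Approximations for standard errors of estimators of fixed and random effects in mixed linear models. {\it J. Amer. Statist. Assoc.} {\bf 79}, 853--862.

Kubokawa, T. (2013). Constrained empirical Bayes estimator and its uncertainty in normal linear mixed models. {\it J. Multivariate Anal.} {\bf 122}, 377--392.

Kubokawa, T. and Strawderman, W. E. (2013). Dominance properties of constrained Bayes and empirical Bayes estimators. {\it Bernoulli} {\bf 19}, 2200--2221.

Lahiri, P. and Rao, J. N. K. (1995). Robust estimation of mean squared error of small area estimators. {\it J. Amer. Statist. Assoc.} {\bf 90}, 758--766.

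Lahiri, S. N., Maiti, T., Katzoff, M. and Parsons, V. (2007). Resampling-based empirical prediction: an application to small area estimation. {\it Biometrika} {\bf 94}, 469--485.

LaMotte, L. R. (1973). On non-negative quadratic unbiased estimation of variance components. {\it J. Amer. Statist. Assoc.} {\bf 68}, 728--730.

Leonov, V. P. and Shiryaev, A. N. (1959). On a method of calculation of semi-invariants. {\it Theory Probab. Appl.} {\bf 4}, 319--329.

Patterson, H. D. and Thompson, R. (1971). Recovery of inter-block information when block sizes are unequal. {\it Biometrika} {\bf 58}, 545--554.

Prasad, N. G. N. and Rao, J. N. K. (1990). The estimation of the mean squared error of small-area estimators. {\it J. Amer. Statist. Assoc.} {\bf 85}, 163--171.

Rao, J. N. K. and Rao, J. S. (2026). Inferential issues in model-based small area estimation: some history and selective recent advances. arXiv:2611.04281.

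Rivest, L.-P. and Belmonte, E. (2000). A conditional mean squared error of small area estimators. {\it Survey Methodology} {\bf 26}, 67--78.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. {\it Ann. Statist.} {\bf 9}, 1135--1151.

Steorts, R. C. and Ghosh, M. (2013). On estimation of mean squared errors of benchmarked empirical Bayes estimators. {\it Statist. Sinica} {\bf 23}, 749--767.

Wang, J., Fuller, W. A. and Qu, Y. (2008). Small area estimation under a restriction. {\it Survey Methodology} {\bf 34}, 29--36.

Whittle, P. (1960). Bounds for the moments of linear and quadratic forms in independent variables. {\it Theory Probab. Appl.} {\bf 5}, 302--305.

\endgroup
\end{document}
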